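\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\D{\mathbb{D}}
\def\BB{\mathbb{B}}
\def\E{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Vc{\mathcal{V}}
\def\Pc{\mathcal{P}}
\def\cO{\mathcal{O}}
\def\fY{\mathfrak{Y}}
\def\spe{\mathrm{sp}}
\def\Spa{\mathrm{Spa}}
\def\GL{\mathrm{GL}}
\def\Pic{\mathrm{Pic}}

\begin{document}

\title{Admissible locus and GAGA in $p$-adic Hodge theory}
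\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a $p$-adic field $F$ and $\mu$ a minuscule cocharacter. The basic admissible locus $\mathcal F(G,\mu,b)^a$ is an open subspace of the flag variety $\mathcal F(G,\mu)$, which in general is neither proper nor algebraic. We prove that it nevertheless satisfies GAGA when the simple factors of $G$ have $F$-rank at least two: every analytic vector bundle on it extends uniquely to an algebraic reflexive sheaf on the flag variety, and every analytic subvariety of codimension less than the rank is algebraic. The same holds for the weakly admissible locus, and the bound on the rank cannot be lowered. The proof rests on an extension theorem for vector bundles across closed, not necessarily analytic, subsets of codimension three in smooth rigid spaces. For arbitrary $G$ and $b$, we also show that the maximal irreducible analytic subvarieties of a closed Newton stratum are Schubert varieties.
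\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a $p$-adic field $F$, a connected reductive group $G$ over $F$, a non-central minuscule cocharacter $\mu$, and an element $b\in G(\breve F)$ whose class lies in the Kottwitz set $B(G,\mu)$. We regard the flag variety $\Fc(G,\mu)$ as an adic space over a complete algebraically closed extension $C$ of $\breve F$. Each of its points $x$ determines a modification $\E_{b,x}$ of the $G$-bundle $\E_b$ on the Fargues--Fontaine curve. Sorting the points by the isomorphism class of $\E_{b,x}$ gives the Newton stratification
\[
\Fc(G,\mu)=\coprod_{[b']}\Fc(G,\mu,b)^{[b']}.
\]
The stratum of the trivial bundle is the \emph{admissible locus}. It is the image of the period map of the local Shimura variety \cite{SW}, and it lies in the \emph{weakly admissible locus} of Rapoport and Zink \cite{RZ}:
\[
\Fc(G,\mu,b)^a\subseteq \Fc(G,\mu,b)^{wa}\subseteq \Fc(G,\mu).
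\]

Most of what is known about the shape of the admissible locus comes from comparing it with the weakly admissible one, whose definition is algebraic. Suppose that $b$ is basic. Hartl \cite{Ha}, for $\GL_n$, and Chen, Fargues and Shen \cite{CFS}, in general, found when the two loci are equal. Viehmann \cite{Vi} determined the Newton strata which meet the weakly admissible locus, and Chen and Tong \cite{CT} gave a criterion for a stratum to be contained in it. Gleason and Louren\c{c}o \cite{GL} proved that the admissible locus is connected. Mieda \cite{Mi} and Shram \cite{Shr} proved that the action of the $\sigma$-centralizer $J_b(F)$ on it is cocompact only when the two loci are equal. These results show that, outside a short list of cases, the admissible locus is far from its algebraic approximation as a set.

We ask instead how far it is from being algebraic as an analytic space: what are its vector bundles and its subvarieties? The two classical examples point in opposite directions. In the Lubin--Tate case the admissible locus is a projective space. In the Drinfeld case it is a Stein space, and the sections of homogeneous vector bundles form infinite-dimensional representations \cite{Or}. Our first result says that the Lubin--Tate behaviour is the usual one. Put
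\[
r(G,\mu)=\min\{\mathrm{rank}_F\,G_i\},
\]
where $G_i$ runs over the $F$-simple factors of $G^{ad}$ on which $\mu$ is non-trivial.

\begin{itheorem}[Theorem \ref{thm:main}]
Suppose that $b$ is basic and that $r(G,\mu)\geq 2$. Let $U$ be either $\Fc(G,\mu,b)^a$ or $\Fc(G,\mu,b)^{wa}$.
\begin{enumerate}
\item Restriction is an equivalence from the category of algebraic reflexive sheaves on $\Fc(G,\mu)$ to the category of analytic reflexive sheaves on $U$. In particular, every vector bundle on $U$ is algebraic.
\item Every closed analytic subset of $U$ of pure codimension less than $r(G,\mu)$ is the intersection of $U$ with an algebraic subvariety of $\Fc(G,\mu)$.
\end{enumerate}
\end{itheorem}

No equivariance and no growth condition is imposed on the sheaves, and there is no Hodge--Newton condition on $\mu$. The hypothesis holds for $\GL_n$ with $n\geq 3$, for $\mathrm{GSp}_{2g}$ with $g\geq2$, for all unitary groups in at least five variables, for all orthogonal groups in at least seven variables, and for all groups of type $E_6$ or $E_7$. For $\GL_n$, the theorem says that the image of the period map for isoclinic $p$-divisible groups of height $n\geq3$ and any dimension has the same reflexive sheaves as the whole Grassmannian.

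It follows that $U$ has the Picard group and the function field of the flag variety, and that every integrable connection on $U$ is trivial. It also follows that every $G(F)\times J_b(F)$-equivariant vector bundle on the tower of local Shimura varieties is pulled back from a homogeneous bundle on $\Fc(G,\mu)$ (Corollaries \ref{cor:applications} and \ref{cor:tower}).

The algebraic extension of a vector bundle can be singular along subvarieties of the non-admissible locus. Our second result describes these subvarieties, and in fact all analytic subvarieties of closed Newton strata. Here $G$ and $b$ are arbitrary.

\begin{itheorem}[Theorem \ref{thm:schubert}]
Let $Z\subseteq\Fc(G,\mu)$ be a union of closed Newton strata. Let $S$ be an irreducible rigid space and $f:S\to\Fc(G,\mu)$ a morphism with image in $Z$. Then there is a Schubert variety $\Sigma$ with
\[
f(S)\subseteq \Sigma\subseteq Z .
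\]
\end{itheorem}

For instance, an arbitrarily small analytic disc meets the admissible locus as soon as its Zariski closure does. The statement is reminiscent of Wolf's description of the holomorphic arc components of real group orbits in complex flag manifolds \cite{Wo}. Its proof uses that the period sheaf $\BB_{dR}^+$ has only constant sections on a connected smooth rigid space. This fact comes from Scholze's Poincar\'e lemma \cite{Sch1}; related rigidity arguments occur in the work of Howe and Klevdal \cite{HK}.

The first theorem has two ingredients. One is the observation that the non-admissible locus has codimension greater than $r(G,\mu)$, whatever $\mu$ is (Theorem \ref{thm:codim}). We deduce this from the dimension formula for Newton strata \cite{CS,CFS} and from He's theory of straight elements \cite{He}. However, a Newton stratum is in general not an analytic subset, and its codimension is defined only in terms of valuations. So the usual extension theorems do not apply to it. The other ingredient is therefore the following general result.

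\begin{itheorem}[Theorem \ref{thm:extension}]
Let $Y$ be a smooth rigid space over $C$, and let $Z\subset Y$ be any closed subset which is stable under generalization and has codimension at least $3$. Then every reflexive sheaf on $Y\setminus Z$ extends uniquely to a reflexive sheaf on $Y$.
\end{itheorem}

Extension from the complement of a smaller polydisc, and across analytic subsets, goes back to Bartenwerfer and L\"utkebohmert in rigid geometry (see \cite{Ba,Lu}), after the complex theory presented in \cite{Siu}. We prove the one statement of this kind that we need, Proposition \ref{prop:shell}, by the bumping method of Andreotti and Grauert \cite{AG}, and we do not claim that it is new. We pass from there to arbitrary closed subsets by applying it on every formal model of $Y$.

The first theorem fails in general when $r(G,\mu)$ is $0$ or $1$ (Examples \ref{ex:zero} and \ref{ex:one}). We do not classify the pairs with $r(G,\mu)\le1$ for which it fails, and we do not treat its analogue for non-basic $b$.

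The paper is organized as follows. Section \ref{sec:prelim} recalls the facts we use about Newton strata and rigid spaces. Section \ref{sec:extension}, which does not involve $p$-adic Hodge theory, contains the extension theorems. In Section \ref{sec:codim} we bound the codimension of the non-admissible locus, and in Section \ref{sec:schubert} we study analytic subvarieties of Newton strata. Section \ref{sec:gaga} contains the main theorem, its applications and the examples.

\section*{Notations}

\begin{itemize}
\item $F$ is a finite extension of $\Q_p$, and $\breve F$ is its completed maximal unramified extension, with Frobenius $\sigma$.
\item $C$ is a complete algebraically closed extension of $\breve F$, with residue field $k$. All radii lie in $|C^\times|$, and $\D^n$ is the closed unit polydisc over $C$.
\item $X$ is the Fargues--Fontaine curve of $(F,C^\flat)$, and $\infty\in X$ is the point defined by $C$. The completed local ring at $\infty$ is $B_{dR}^+$, and $t$ is a uniformizer of it.
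\item $G$ is a connected reductive group over $F$, and $2\rho$ is the sum of its positive absolute roots. We write $B(G)$ for the set of $\sigma$-conjugacy classes in $G(\breve F)$, with Newton map $\nu$, Kottwitz map $\kappa$ and usual partial order $\preceq$.
\item $\mu$ is a non-central minuscule cocharacter, and $\Fc=\Fc(G,\mu)$ is the flag variety over $C$. When $b$ is fixed, we write $\Fc^{[b']}$, $\Fc^a$, $\Fc^{wa}$ for the subsets in the introduction.
\item A Schubert variety is the closure in $\Fc$ of an orbit of some parabolic subgroup of $G_C$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Newton strata}\label{sec:newton}

Let $b\in G(\breve F)$. Only finitely many Newton strata are non-empty. The \emph{closed Newton stratum} of $[b']$ is
\[
\Fc^{\succeq[b']}=\coprod_{[b'']\succeq[b']}\Fc^{[b'']}.
\]
It is closed and stable under generalization, by the semicontinuity theorem of Kedlaya and Liu (\cite{KL}, \cite[Theorem III.2.3]{FS}). If $[b]\in B(G,\mu)$, then every class $[b']$ which occurs satisfies $\kappa(b')=0$. The only basic one is then $[1]$, and $\Fc^a=\Fc^{[1]}$.

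The stratification and its order do not change when we replace $G$ by $G^{ad}$, and then by the quasi-split inner form, modifying $b$ accordingly \cite[\S\S 4.2, 5.1]{CFS}.

Suppose that $G$ is quasi-split. A reduction $\Pc$ of a $G$-bundle $\E$ on $X$ to a standard parabolic subgroup $P$ has a \emph{slope vector} $v(\Pc)$, given by $\chi\mapsto\deg\chi_*\Pc$ for $\chi\in X^*(P)$. The slope vector of the Harder--Narasimhan reduction is denoted by $\nu_\E$. One has $\nu_{\E_{b'}}=-w_0\nu_{b'}$, where $w_0$ is the longest element of the Weyl group.

\begin{proposition}[{\cite[Theorem 1.8]{CFS}}]\label{prop:HN}
Every reduction $\Pc$ of $\E$ to a standard parabolic subgroup satisfies $v(\Pc)\preceq\nu_\E$.
\end{proposition}

\subsection{Rigid spaces}

Rigid spaces are separated adic spaces locally of finite type over $C$. For a point $x$ of rank one, let $\delta(x)$ be the transcendence degree over $k$ of the residue field of the valued field $\mathcal H(x)$.

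\begin{definition}
A closed subset $Z$ of a rigid space $Y$ is \emph{saturated} if it is stable under generalization. Its \emph{dimension} is the supremum of $\delta(x)$ over the rank one points $x\in Z$. If $Y$ has pure dimension $d$, the \emph{codimension} of $Z$ is $d-\dim Z$.
\end{definition}

When $Y$ is quasi-compact, the saturated closed subsets are the preimages of the compact subsets of the Berkovich space of $Y$. A closed analytic subset is saturated, and its dimension is the usual one.

For a quasi-compact $Y$, a \emph{model} is an admissible formal $\cO_C$-scheme $\fY$ with generic fibre $Y$. It comes with a continuous map $\spe:Y\to\fY_k$. By Raynaud's theory \cite[\S 8.4]{Bo}, the models form a cofiltered system, and every quasi-compact open subset of $Y$ is the preimage of an open subset of $\fY_k$ for some model $\fY$.

\begin{lemma}\label{lem:sp}
Let $\fY$ be a model of a quasi-compact rigid space $Y$, and let $Z\subset Y$ be a saturated closed subset. Then the closure of $\spe(Z)$ in $\fY_k$ has dimension at most $\dim Z$.
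\end{lemma}

\begin{proof}
Let $x\in Z$ have rank one. The residue field of $\spe(x)$ embeds in that of $\mathcal H(x)$, so the closure $S_x$ of $\spe(x)$ has dimension at most $\delta(x)$. The rank one points specializing into $S_x$ form an open subset of the Berkovich space. By compactness, finitely many $S_x$ contain the images of all rank one points of $Z$. Every point of $Z$ is a specialization of such a point, so these $S_x$ cover $\spe(Z)$.
\end{proof}

A \emph{reflexive sheaf} on a smooth rigid space is a coherent sheaf equal to its double dual. It is locally free outside a closed analytic subset of codimension at least $3$. On an affinoid it is the kernel of a map between finite free modules. The sheaf of homomorphisms between two reflexive sheaves is reflexive.

We need two facts from functional analysis. Let $A$ be an affinoid algebra.

\begin{lemma}\label{lem:kiehl}
\begin{enumerate}
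\item Let $V_i\subset V_i'$ be finitely many pairs of affinoid open subsets of a rigid space over $A$, with $V_i$ relatively compact in $V_i'$ over $A$. Let $\Gc$ be a coherent sheaf on $\bigcup V_i'$. If $H^1(\bigcup V_i',\Gc)\to H^1(\bigcup V_i,\Gc)$ is surjective, then its target is a finite $A$-module.
\item A continuous $A$-linear map $u:M\to N$ of Banach $A$-modules with dense image and finitely generated cokernel is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is the main step in Kiehl's proof of the proper mapping theorem (\cite[\S\S1--2]{Ki}, \cite[\S6.4]{Bo}). For (2), extend $u$ to a surjection $M\oplus A^n\to N$, which is an open map. The preimage of $u(M)$ is $M\oplus I$ for a submodule $I$ of $A^n$, and $I$ is closed. So $u(M)$ is closed.
\end{proof}

\section{Extension of vector bundles across closed subsets}\label{sec:extension}

\subsection{Vector bundles on shells}

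Fix $e\geq0$ and $c\geq2$, and put $A=\cO(\D^e)$. For radii $a_i\leq R_i$, $1\le i\le c$, consider the \emph{shell}
\[
\Omega(\underline a;\underline R)=\bigcup_{i=1}^c\{|z_i|\geq a_i\}\ \subset\ \D^e\times\prod_{i=1}^c\{|z_i|\leq R_i\}.
\]
We write $\Omega(a;R)$ when all $a_i$ equal $a$ and all $R_i$ equal $R$.

\begin{lemma}\label{lem:cech}
Let $V=\D^e\times V_1\times\dots\times V_c$, where $V_i=\{|z_i|\le R_i\}$ for $i\geq2$, and where $V_1$ is either the disc $\{|z_1|\le R_1\}$ or an annulus $\{a\leq|z_1|\leq R_1\}$ with $a\leq a_1$. Put $V'=V\cap\Omega(\underline a;\underline R)$, and let $\Vc$ be a vector bundle on $V$. Then $H^0(V,\Vc)=H^0(V',\Vc)$. If $c\geq3$, then moreover $H^1(V',\Vc)=0$.
\end{lemma}

\begin{proof}
Since $\Vc$ is a direct summand of a free module, we may take $\Vc=\cO$. Cover $V'$ by the affinoids $V\cap\{|z_i|\geq a_i\}$. The augmented \v{C}ech complex $K$, with $\cO(V)$ in degree $0$, is the completed tensor product of $A$ and the complexes
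\[
K_i=\big[\cO(V_i)\longrightarrow\cO(V_i\cap\{|z_i|\geq a_i\})\big].
\]
For $i\geq2$, the complex $K_i$ is the direct sum of a contractible complex and $N_i[-1]$, where $N_i$ is the space of series in negative powers of $z_i$. Hence $K$ is homotopy equivalent to the complex $A\hat\otimes K_1\hat\otimes N_2\hat\otimes\cdots\hat\otimes N_c$ placed in degrees $c-1$ and $c$. Its differential is injective, by uniqueness of Laurent expansions. So $H^j(K)=0$ for $j<c$.
\end{proof}

\begin{proposition}\label{prop:shell}
Let $c=3$ and $\eta<1$, and let $\Vc$ be a vector bundle on $\Omega(\eta;1)$. There is a coherent sheaf on $\D^e\times\D^3$ which is isomorphic to $\Vc$ on $\Omega(1;1)$.
\end{proposition}

\begin{proof}
Choose radii $\eta<a<R'<R<1$ and put $\Omega=\Omega(a;R)$.

\smallskip
\emph{Step 1: $H^1(\Omega,\Vc)$ is a finite $A$-module.} We pass from $\Omega$ to $\Omega(\eta;1)$ in six steps, each of which lowers one $a_i$ to $\eta$ or raises one $R_i$ to $1$. Each step replaces a shell $\Omega'$ by $\Omega'\cup V$, where $V$ is the product of $\D^e$, an annulus in $z_i$, and the discs in the other two variables. When $a_i$ is lowered, the annulus is $\{\eta\le|z_i|\le R_i\}$, and $H^1(\Omega'\cap V,\Vc)=0$ by Lemma \ref{lem:cech}. When $R_i$ is raised, the annulus is $\{R_i\le|z_i|\le1\}$, and the same vanishing holds because $\Omega'\cap V$ is affinoid. By the Mayer--Vietoris sequence, $H^1(\Omega'\cup V,\Vc)\to H^1(\Omega',\Vc)$ is surjective in both cases. Thus
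\[
H^1(\Omega(\eta;1),\Vc)\longrightarrow H^1(\Omega,\Vc)
\]
is surjective. Now apply Lemma \ref{lem:kiehl}(1) to the coverings which define the two shells.

\smallskip
\emph{Step 2: $H^0(\Omega,\Vc)$ generates $\Vc$ on $\Omega(R;R)$.} Let $w$ be a $C$-point of $\Omega(R;R)$, say with $|z_1(w)|=R$, and let $\Vc'\subset\Vc$ be the subsheaf of sections vanishing at $w$. By Step 1, $H^1(\Omega,\Vc')$ is a finite $A$-module. Write $\Omega=\Omega'\cup V$ with
\[
\Omega'=\Omega\cap\{|z_1|\leq R'\},\qquad V=\Omega\cap\{|z_1|\geq R'\}.
\]
The cokernel of
\[
u:H^0(\Omega',\Vc')\oplus H^0(V,\Vc')\longrightarrow H^0(\Omega'\cap V,\Vc')
\]
embeds in $H^1(\Omega,\Vc')$, so it is finitely generated. The image of $u$ is dense, because $\Omega'\cap V$ is a Weierstrass domain in the affinoid $V$. By Lemma \ref{lem:kiehl}(2), $u$ is surjective.

Let $s\in H^0(V,\Vc)$ have a prescribed value at $w$. As $w\notin\Omega'$, we can write $s=s_1+s_2$ on $\Omega'\cap V$, with $s_1\in H^0(\Omega',\Vc')$ and $s_2\in H^0(V,\Vc')$. Then $s_1$ and $s-s_2$ glue to a section of $\Vc$ on $\Omega$ with the prescribed value at $w$.

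\smallskip
\emph{Step 3: conclusion.} The shell $\Omega(R;R)$ is a union of three affinoids. By Step 2, applied to $\Vc$ and to its dual, both are generated on $\Omega(R;R)$ by finitely many sections. So on $\Omega(R;R)$ the bundle $\Vc$ is the image of a matrix $\cO^m\to\cO^n$. By Lemma \ref{lem:cech}, this matrix extends to $\D^e\times\prod_i\{|z_i|\leq R\}$. Its image there is a coherent sheaf, which we glue to $\Vc|_{\Omega(R;1)}$ along $\Omega(R;R)$.
\end{proof}

\subsection{The extension theorem}

Let $Y$ be a smooth quasi-compact rigid space of pure dimension $d$. We call an open subset $W\subset Y$ \emph{large} if $W=\spe^{-1}(\fY_k\setminus S)$ for some model $\fY$ and some closed subset $S\subset\fY_k$ of dimension at most $d-2$.

\begin{lemma}\label{lem:noether}
Let $\fY$ be an affine model of $Y$, let $2\le c\le d$, and let $S\subset\fY_k$ be closed of dimension at most $d-c$. There is a finite flat morphism $f:Y\to\D^{d-c}\times\D^c$ with the following properties, where $z_1,\dots,z_c$ are the coordinates on $\D^c$.
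\begin{enumerate}
\item All $|z_i|$ are less than $1$ at the rank one points of $\spe^{-1}(S)$.
\item $f^{-1}(\Omega(1;1))$ is a large open subset of $\spe^{-1}(\fY_k\setminus S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $\fY_k$ has dimension $d$. By Noether normalization \cite[Theorem 13.3]{Ei}, there is a finite morphism $\fY_k\to\A^{d-c}_k\times\A^c_k$ which maps $S$ into $\A_k^{d-c}\times\{0\}$. Lift its coordinates to $\fY$. The resulting morphism of formal schemes is finite, and we let $f$ be its generic fibre. It is flat, since source and target are smooth of dimension $d$. Property (1) is clear. The common zero locus of the $z_i$ in $\fY_k$ contains $S$ and has dimension at most $d-c$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:large}
If $W\subset Y$ is large and $\Gc$ is a reflexive sheaf on $Y$, then $\Gc(Y)=\Gc(W)$. Hence restriction from $Y$ to $W$ is fully faithful on reflexive sheaves.
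\end{lemma}

\begin{proof}
Write $W=\spe^{-1}(\fY_k\setminus S)$. The assertion is local on $\fY$, so let $\fY$ be affine. We may assume $d\ge2$, as otherwise $W=Y$. Take $f$ as in Lemma \ref{lem:noether} with $c=2$, and put $W_0=f^{-1}(\Omega(1;1))\subset W$. Lemma \ref{lem:cech}, applied to the vector bundle $f_*\cO_Y$, gives $\cO(Y)=\cO(W_0)$. Since $\Gc$ is the kernel of a map between finite free modules, $\Gc(Y)=\Gc(W_0)$.

In particular $\Gc(Y)\to\Gc(W)$ is injective. This injectivity is now known for every large open subset of every $Y$, so $\Gc(W)\to\Gc(W_0)$ is injective as well. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $Y$ be a smooth rigid space of pure dimension $d$, let $Z\subset Y$ be a saturated closed subset, and let $j:U=Y\setminus Z\to Y$ be the inclusion.
\begin{enumerate}
\item If $Z$ has codimension at least $2$, then $\Gc=j_*j^*\Gc$ for every reflexive sheaf $\Gc$ on $Y$. In particular $j^*$ is fully faithful on reflexive sheaves.
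\item If $Z$ has codimension at least $3$, then $j^*$ is an equivalence between the categories of reflexive sheaves on $Y$ and on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) is local on $Y$, and so is (2) once (1) is known. We may therefore assume that $Y$ is affinoid and $Z\neq\emptyset$. For a model $\fY$, let $S_\fY$ be the closure of $\spe(Z)$, and put
\[
W_\fY=\spe^{-1}(\fY_k\setminus S_\fY)\subset U.
\]
These sets increase when the model is refined. Their union is $U$: a quasi-compact open subset of $U$ is the preimage of an open subset of some $\fY_k$, and the latter misses $\spe(Z)$, hence $S_\fY$. By Lemma \ref{lem:sp}, each $W_\fY$ is large in $Y$.

\underline{(1)}. By Lemma \ref{lem:large}, $\Gc(U)=\varprojlim\Gc(W_\fY)=\Gc(Y)$.

\underline{(2)}. Let first $\Vc$ be a vector bundle on $U$.

\smallskip
\emph{Claim: for every model $\fY$, there is a reflexive sheaf $\Gc_\fY$ on $Y$ with an isomorphism $\Gc_\fY\simeq\Vc$ on $W_\fY$.}
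\smallskip

By Lemma \ref{lem:large}, such data are unique up to unique isomorphism over every open subset of $\fY$. So we may assume that $\fY$ is affine. We have $\dim S_\fY\le d-3$. Take $f$ as in Lemma \ref{lem:noether} with $c=3$ and $S=S_\fY$. By compactness there is a radius $\eta<1$ such that all $|z_i|$ are less than $\eta$ on $Z$. Then $f^{-1}(\Omega(\eta;1))\subset U$, and $f_*\Vc$ is a vector bundle on $\Omega(\eta;1)$.

By Proposition \ref{prop:shell}, after taking a double dual, there is a reflexive sheaf $\Gc'$ on $\D^d$ isomorphic to $f_*\Vc$ on $\Omega(1;1)$. The action of $\cO(Y)$ on $f_*\Vc$ extends to $\Gc'$ by Lemma \ref{lem:large}. Thus $\Gc'$ is the direct image of a coherent sheaf on $Y$, whose double dual we call $\Gc_\fY$. It is isomorphic to $\Vc$ on $f^{-1}(\Omega(1;1))$. This set is large in $W_\fY$, so the isomorphism extends to $W_\fY$, again by Lemma \ref{lem:large}. This proves the Claim.

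If $\fY'$ refines $\fY$, then $\Gc_{\fY'}$ and $\Gc_\fY$ are both identified with $\Vc$ on $W_\fY$, hence with each other on $Y$. So all the $\Gc_\fY$ are a single sheaf $\Gc$, and the isomorphisms $\Gc\simeq\Vc$ on the sets $W_\fY$ glue to an isomorphism on $U$.

Now let $\Vc$ be any reflexive sheaf on $U$, and let $Z'\subset U$ be the locus where it is not locally free. Then $Z\cup Z'$ is a saturated closed subset of $Y$ of codimension at least $3$. By the case just treated, the restriction of $\Vc$ to $U\setminus Z'$ extends to a reflexive sheaf $\Gc$ on $Y$. By (1), the isomorphism $\Gc\simeq\Vc$ extends across $Z'$.
\end{proof}

\subsection{Analytic subsets}

The next proof follows the projection method used by Shiffman \cite{Shi} in complex geometry.

\begin{proposition}\label{prop:chow}
Let $Z\subset\PP^n$ be a saturated closed subset. Let $T\subset\PP^n\setminus Z$ be a closed analytic subset of pure dimension $m\geq\dim Z+2$. Then $T=\overline T\setminus Z$ for an algebraic subvariety $\overline T\subset\PP^n$ of pure dimension $m$.
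\end{proposition}

\begin{proof}
The set $T\cup Z$ is saturated and closed in $\PP^n$, of dimension $m$. By Lemma \ref{lem:sp}, its image in $\PP^n_k$ misses a linear subspace of codimension $m+1$. Let $L\subset \PP^n$ be any linear lift of this subspace, and let $\phi:\PP^n\setminus L\to\PP^m$ be the projection. Let $Z'\subset\PP^m$ be the smallest saturated closed subset containing $\phi(Z)$. It has codimension at least $2$. Put $T^\circ=T\setminus\phi^{-1}(Z')$, with its reduced structure.

The blow-up of $\PP^n$ along $L$ is a projective bundle over $\PP^m$. Over $\PP^m\setminus Z'$, the set $T^\circ$ is a closed analytic subset of this bundle which misses the exceptional divisor. So $T^\circ\to\PP^m\setminus Z'$ is proper with affine fibres, hence finite.

Suppose first that $T$ is irreducible. The possible lifts $L$ are Zariski dense in the Grassmannian, so we can make $\phi|_T$ \'etale at some smooth point. Then $\phi(T)\not\subset Z'$ and $T^\circ\neq\emptyset$. The sheaf $\phi_*\cO_{T^\circ}$ is torsion free. After enlarging $Z'$, still of codimension at least $2$, we may assume that it is locally free. Its rank $N$ is constant, because $\PP^m\setminus Z'$ is connected by Theorem \ref{thm:extension}(1). A linear form $\ell$ on $\PP^n$ defines an $\cO(1)$-valued endomorphism of this sheaf. By Cayley--Hamilton,
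\[
\ell^N+c_1\ell^{N-1}+\dots+c_N=0\ \text{ on }T^\circ,\qquad c_i\in H^0(\PP^m\setminus Z',\cO(i)).
\]
By Theorem \ref{thm:extension}(1), the $c_i$ are polynomials. As $\ell$ runs over the coordinates, these equations define a projective variety of dimension at most $m$, which contains $T^\circ$ and hence $T$. So the Zariski closure $\overline T$ of $T$ is irreducible of dimension $m$.

To obtain $T=\overline T\setminus Z$, it suffices to see that $\overline T\setminus Z$ is irreducible. Let $\widetilde T$ be the normalization of $\overline T$, let $\widetilde Z\subset \widetilde T$ be the preimage of $Z$, and choose a finite surjection $\psi:\widetilde T\to\PP^m$. Let $Z''$ be the smallest saturated closed subset containing $\psi(\widetilde Z)$. The sheaf $\psi_*\cO_{\widetilde T}$ is reflexive. By Theorem \ref{thm:extension}(1), all functions on $\widetilde T\setminus\psi^{-1}(Z'')$ are constant, so this set is connected. It is dense in $\widetilde T\setminus\widetilde Z$, which is therefore connected and normal, hence irreducible.

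In general, apply this to each irreducible component $T_\alpha$ of $T$. Fix one projection $\phi$ as in the first paragraph. Each $\overline T_\alpha$ lies in $T\cup Z$, so $\phi$ maps it finitely onto $\PP^m$. Over a non-empty affinoid open subset of $\PP^m\setminus Z'$, the space $T^\circ$ has only finitely many irreducible components. Hence there are only finitely many $T_\alpha$.
\end{proof}

\section{Codimension of the non-admissible locus}\label{sec:codim}

In this section $[b]\in B(G,\mu)$ is basic and $d=\dim\Fc$. The following bound is one half of the dimension formula of \cite[\S4.2]{CS} and \cite[\S5]{CFS}. We recall the argument, since we need it over $C$ and in terms of $\delta$.

\begin{proposition}\label{prop:dim}
Every rank one point $x\in\Fc^{[b']}$ satisfies $\delta(x)\leq d-\langle2\rho,\nu_{b'}\rangle$.
\end{proposition}

\begin{proof}
Let $y$ be a maximal point of a locally spatial diamond $\mathcal D$ over $C$. It is the image of a quasi-pro-\'etale geometric point $\Spa(C_y)\to\mathcal D$, and $C_y$ is unique up to isomorphism over $C$ \cite[\S21]{Sch2}. Let $\delta(y)$ be the transcendence degree of the residue field of $C_y$ over $k$. This agrees with the earlier definition for rigid spaces, and it is invariant under quasi-pro-\'etale maps. It is also additive: if a point of the geometric fibre of $\mathcal D'\to\mathcal D$ at $y$ has invariant $n$ over $C_y$, then its image in $\mathcal D'$ has invariant $\delta(y)+n$.

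Let $\mathcal M$ be the space of modifications of type $\mu$ between $\E_b$ and $\E_{b'}$. It maps to $\Fc(G,\mu)$ and to $\Fc(G,\mu^{-1})$. As $b$ is basic, the second map is a pro-\'etale $J_b(F)$-torsor over an open subset \cite[Theorem III.4.5]{FS}. So $\delta\leq d$ on $\mathcal M$.

The geometric fibre of the first map at $x$ is the automorphism group of $\E_{b'}$. Its identity component is a successive extension of positive Banach--Colmez spaces, of total dimension $n=\langle2\rho,\nu_{b'}\rangle$ \cite[Proposition III.5.1]{FS}. It is therefore a successive extension of finite-dimensional $F$-vector spaces and $n$ affine lines. Taking a Gauss point in each affine line, we find a point of $\mathcal M$ with invariant $\delta(x)+n$.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose that $G$ is adjoint and $F$-simple, of $F$-rank $r$. If $[b']\in B(G)$ is not basic and $\kappa(b')=0$, then $\langle2\rho,\nu_{b'}\rangle\geq r+1$.
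\end{lemma}

\begin{proof}
Let $\widetilde W=W_a\rtimes\Pi$ be the Iwahori--Weyl group of $G_{\breve F}$, with respect to a $\sigma$-stable alcove. Here $W_a$ is the affine Weyl group, with set of simple reflections $\mathbb S$, and $\Pi$ is the group of elements of length zero. By a theorem of He (\cite[Theorem 3.7]{He}, \cite[Theorem 5.1]{HR}), the class $[b']$ is represented by an element $w\in\widetilde W$ of length
\[
\ell(w)=\langle2\rho,\nu_{b'}\rangle.
\]
As $\kappa(b')=0$, the image of $w$ in the $\sigma$-coinvariants of $\Pi$ is trivial. After $\sigma$-conjugating by an element of $\Pi$, which preserves length, we may assume $w\in W_a$.

Since $G$ is $F$-simple, $\sigma$ permutes the connected components of the affine Dynkin diagram transitively. This has two consequences. First, every proper $\sigma$-stable subset of $\mathbb S$ generates a finite group. Second, the $\sigma$-fixed part of the alcove is a simplex with one vertex for each $\sigma$-orbit in $\mathbb S$. This simplex is an alcove of the building of $G$ over $F$, so it has dimension $r$, and there are $r+1$ orbits.

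If $\ell(w)\leq r$, a reduced expression of $w$ misses one of these orbits. Then $w$ lies in a finite $\sigma$-stable subgroup of $W_a$, and its Newton point is $0$. This is impossible, since $[b']$ is not basic.
\end{proof}

\begin{remark}
For $\mathrm{PGL}_n$ the bound is attained by $\cO(\frac1i)\oplus\cO(-\frac1{n-i})$. For split groups, the same number $r+1$ occurs as the codimension of the minimally unstable bundles on an elliptic curve \cite{FM,HS}.
\end{remark}

\begin{theorem}\label{thm:codim}
The set $\Fc\setminus\Fc^a$ is a saturated closed subset of codimension at least $r(G,\mu)+1$. The same holds for $\Fc\setminus\Fc^{wa}$.
\end{theorem}

\begin{proof}
Let $\Fc^{[b']}$ be a non-empty stratum with $[b']\neq[1]$. Then $\kappa(b')=0$, and the image of $[b']$ in some $F$-simple factor $G_i$ of $G^{ad}$ is not basic. As $b$ is basic, $\mu$ is non-trivial on $G_i$. The number $\langle2\rho,\nu_{b'}\rangle$ is a sum of non-negative contributions from the factors, so it is at least $r(G,\mu)+1$ by Lemma \ref{lem:rank}. Now apply Proposition \ref{prop:dim}. The open subspace $\Fc^{wa}$ is partially proper and contains $\Fc^a$, which gives the second assertion.
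\end{proof}

\section{Analytic subvarieties contained in Newton strata}\label{sec:schubert}

In this section $b\in G(\breve F)$ is arbitrary. By a \emph{torus} we mean a rigid space isomorphic to $\Spa\,C\langle u_1^{\pm1},\dots,u_m^{\pm1}\rangle$. Every non-empty smooth rigid space contains a polydisc, and hence a torus, as an open subspace. We regard $\BB_{dR}^+$ and $\BB_{dR}=\BB_{dR}^+[1/t]$ as sheaves for the $v$-topology.

\begin{lemma}\label{lem:constant}
Let $T$ be a torus.
\begin{enumerate}
\item $H^0(T,\BB_{dR}^+)=B_{dR}^+$.
\item Let $\mathcal L$ be a locally free $\BB_{dR}^+$-module of rank one on $T$, with a non-zero map $\iota:\mathcal L\to\BB_{dR}^n$. Then there are a torus $T'$, open in $T$, and a vector in $(B_{dR}^+)^n$ which generates $\iota(\mathcal L)[1/t]$ on $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is a standard computation, cf.\ \cite[\S6]{Sch1}. Let $\widetilde T\to T$ be the perfectoid $\Z_p^m$-cover obtained by extracting all $p$-power roots of the $u_i$. Modulo any power of $t$, an element of $\BB_{dR}^+(\widetilde T)$ is uniquely a convergent sum
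\[
\sum_{\alpha\in\Z[1/p]^m}c_\alpha[u^\flat]^\alpha .
\]
So it is determined by a family of coefficients $c_\alpha\in B_{dR}^+$. The $i$-th generator of $\Z_p^m$ multiplies $c_\alpha$ by $[\epsilon^{\alpha_i}]$, where $\epsilon\in C^\flat$ is a compatible system of primitive $p$-power roots of unity. Since $B_{dR}^+$ is a domain and $[\epsilon^{\alpha_i}]\neq1$ for $\alpha_i\neq0$, an invariant element has $c_\alpha=0$ for all $\alpha\neq0$.

(2) As $T$ is quasi-compact, we can multiply $\iota$ by a power of $t$ so that it lands in $(\BB_{dR}^+)^n$ and is non-zero modulo $t$. Some coordinate of $\iota$, say the first, is then invertible modulo $t$ over a non-empty open subset of $T$. Let $T'$ be a torus which is open in this subset. On $T'$ the first coordinate is an isomorphism $\mathcal L\simeq\BB_{dR}^+$. So $\iota(\mathcal L)$ is generated by a vector $(1,g_2,\dots,g_n)$ with $g_i\in H^0(T',\BB_{dR}^+)$, and we conclude by (1).
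\end{proof}

Suppose for the moment that $G$ is quasi-split, and let $\Pc$ be a reduction of $\E_b$ to a standard parabolic subgroup $P$. It need not come from a reduction of $b$. The bundle $\E_b$ is canonically trivial over $B_{dR}^+$, so the fibre of $\Pc$ at $\infty$ defines a parabolic subgroup of $G_C$. We call the orbits of this subgroup on $\Fc$ the \emph{cells of $\Pc$}. Parabolic reductions on $X$ are determined by their generic fibres, so $\Pc$ induces a reduction $\Pc_x$ of $\E_{b,x}$ for each $x\in\Fc(C)$. Every reduction of $\E_{b,x}$ to $P$ arises in this way.

\begin{lemma}\label{lem:cell}
The slope vector $v(\Pc_x)$ depends only on the cell of $\Pc$ which contains $x$.
\end{lemma}

\begin{proof}
Trivialize $\Pc$ over $B_{dR}^+$, and use the induced trivialization of $\E_b$. The cells become the $P$-orbits. Since $\mu$ is minuscule, the points of one cell correspond to the cosets $g\,\mu^w(t)^{-1}G(B_{dR}^+)$ with $g\in P(B_{dR}^+)$, for a fixed Weyl conjugate $\mu^w$ of $\mu$. For such a point, $\deg\chi_*\Pc_x-\deg\chi_*\Pc$ depends only on $\chi$ and $\mu^w$.
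\end{proof}

\begin{theorem}\label{thm:schubert}
Let $G$ and $b$ be arbitrary, and let $Z\subset\Fc$ be a union of closed Newton strata. Let $S$ be an irreducible rigid space and $f:S\to\Fc$ a morphism with $f(S)\subset Z$. Then there is a Schubert variety $\Sigma$ with $f(S)\subset\Sigma\subset Z$.
\end{theorem}

\begin{proof}
By \S\ref{sec:newton} we may assume that $G$ is quasi-split. We may also assume that $S$ is reduced. Let $[b']$ be minimal among the classes which occur on the smooth locus of $S$. By semicontinuity it occurs on an open subset. So there is a torus $T$, open in $S$, with $f(T)\subset\Fc^{[b']}$. Note that $\Fc^{\succeq[b']}\subset Z$.

\smallskip
\emph{Claim: after shrinking $T$, there is a single reduction $\Pc$ of $\E_b$ such that $\Pc_{f(s)}$ is the Harder--Narasimhan reduction of $\E_{b,f(s)}$ for all $s\in T(C)$.}
\smallskip

The map $f$ defines a modification $\E$ of $\E_b$ on the relative Fargues--Fontaine curve over every perfectoid space mapping to $T$. The adjoint bundle $\mathrm{Ad}(\E)$ has constant Harder--Narasimhan polygon. So it has a Harder--Narasimhan filtration by subbundles, compatible with base change \cite[Theorem II.2.19]{FS}. Let $\mathcal N\subset\mathrm{Ad}(\E)$ be the part of slopes $\geq0$, and let $h$ be its rank. At each $s\in T(C)$, it is the adjoint bundle of the Harder--Narasimhan reduction of $\E_{b,f(s)}$, which is a reduction to a standard parabolic subgroup $P$ depending only on $[b']$.

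Complete $\det\mathcal N\subset\wedge^h\mathrm{Ad}(\E)$ along $\infty$, and use the identification of $\E$ with $\E_b$ away from $\infty$. We obtain a locally free $\BB_{dR}^+$-module $\mathcal L$ of rank one on $T$ and an injection
\[
\mathcal L\longrightarrow(\wedge^h\mathrm{Lie}\,G)\otimes_F\BB_{dR}.
\]
By Lemma \ref{lem:constant}, after shrinking $T$, the $B_{dR}$-line spanned by $\mathcal L$ at $s\in T(C)$ does not depend on $s$. This line determines the generic fibre of $\mathcal N_s$ as a subspace of the generic fibre of $\mathrm{Ad}(\E_b)$. Since $P$ is the normalizer of its Lie algebra, this subspace determines the reduction. The Claim follows.

The Zariski closure of $f(T)$ is irreducible, and $\Pc$ has finitely many cells. So some cell $\Sigma^\circ$ contains a dense open subset of this closure. Let $\Sigma$ be the closure of $\Sigma^\circ$. Then $f(T)\subset\Sigma$, and $f(S)\subset\Sigma$ because $S$ is irreducible. Moreover $f(s)\in\Sigma^\circ$ for some $s\in T(C)$. By Proposition \ref{prop:HN}, Lemma \ref{lem:cell} and the Claim, every $x\in\Sigma^\circ(C)$ satisfies
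\[
\nu_{\E_{b,x}}\succeq v(\Pc_x)=v(\Pc_{f(s)})=\nu_{\E_{b'}}.
\]
Thus $\Sigma^\circ(C)$ lies in the closed set $\Fc^{\succeq[b']}$. It is dense in the adic space $\Sigma$, so $\Sigma\subset\Fc^{\succeq[b']}\subset Z$.
\end{proof}

\begin{corollary}
Let $[b]\in B(G,\mu)$, and let $f:S\to\Fc$ be a morphism from an irreducible rigid space. Then $f(S)$ meets $\Fc^a$ if and only if its Zariski closure does. In particular, $f(S)$ meets $\Fc^a$ if it lies in no proper Schubert variety.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:schubert} to $Z=\Fc\setminus\Fc^a$, which is a proper subset of $\Fc$.
\end{proof}

\section{GAGA on the admissible locus}\label{sec:gaga}

In this section $[b]\in B(G,\mu)$ is basic.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Suppose that $r(G,\mu)\geq2$, and let $U$ be $\Fc^a$ or $\Fc^{wa}$.
\begin{enumerate}
\item Restriction is an equivalence from the category of algebraic reflexive sheaves on $\Fc$ to the category of reflexive sheaves on $U$.
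\item Every closed analytic subset of $U$ of pure codimension less than $r(G,\mu)$ is the intersection of $U$ with an algebraic subvariety of $\Fc$.
\item Every vector bundle on $\Fc^a$ is the restriction of an algebraic vector bundle on $\Fc\setminus(\Sigma_1\cup\dots\cup\Sigma_n)$, for finitely many Schubert varieties $\Sigma_i$ disjoint from $\Fc^a$.
\end{enumerate}
If $r(G,\mu)=1$, the functor in \emph{(1)} is still fully faithful.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:codim}, $Z=\Fc\setminus U$ is a saturated closed subset of codimension at least $r(G,\mu)+1$. Analytic and algebraic coherent sheaves agree on the projective variety $\Fc$. So (1) and the last assertion follow from Theorem \ref{thm:extension}.

A subset as in (2) has dimension at least $\dim Z+2$. Embed $\Fc$ in a projective space and apply Proposition \ref{prop:chow}.

For (3), extend the vector bundle to an algebraic reflexive sheaf on $\Fc$. The locus where this sheaf is not locally free is an algebraic subvariety of $\Fc\setminus\Fc^a$. By Theorem \ref{thm:schubert}, each of its irreducible components lies in a Schubert variety disjoint from $\Fc^a$.
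\end{proof}

\subsection{Applications}

We call a vector bundle on $\Fc$ \emph{homogeneous} if it admits an equivariant structure for the simply connected cover $G^{sc}_C$ of the derived group.

\begin{corollary}\label{cor:applications}
Suppose that $r(G,\mu)\geq2$, and let $U$ be $\Fc^a$ or $\Fc^{wa}$.
\begin{enumerate}
\item $\Pic(U)=\Pic(\Fc)$, and every meromorphic function on $U$ is rational.
\item Every vector bundle with integrable connection on $U$ is trivial.
\item If the isomorphism class of a vector bundle $\Vc$ on $U$ is fixed by an open subgroup of $J_b(F)$, then $\Vc$ is the restriction of a homogeneous vector bundle.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A reflexive sheaf of rank one on $\Fc$ is a line bundle. A meromorphic function on the smooth space $U$ is the quotient of two sections of a line bundle, and these are algebraic by Theorem \ref{thm:main}.

(2) Let $\Vc$ be the vector bundle and $\Gc$ its reflexive extension. By Theorem \ref{thm:extension}(1), $\Gc$ and $\Gc\otimes\Omega^1_\Fc$ are the direct images of their restrictions to $U$. So the connection extends to $\Gc$. A coherent sheaf with a connection in characteristic zero is locally free, and the connection is algebraic since $\Fc$ is projective. Finally, integrable connections on a flag variety in characteristic zero are trivial.

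(3) Let $J'$ be the open subgroup. It is Zariski dense in $G_C$, because $b$ is basic. The reflexive extension $\Gc$ of $\Vc$ satisfies $g^*\Gc\simeq\Gc$ for all $g\in J'$. The locus where $\Gc$ is not locally free is therefore $G_C$-stable, hence empty. The elements $g\in G(C)$ with $g^*\Gc\simeq\Gc$ form a constructible, hence closed, subgroup, so they exhaust $G(C)$. Thus the linear algebraic group of pairs $(g,\,g^*\Gc\simeq\Gc)$ with $g\in G^{sc}_C$ surjects onto $G^{sc}_C$. This surjection has a section, by the Levi decomposition and simple connectedness.
\end{proof}

Let $(M_K)_K$ be the tower of local Shimura varieties over $C$ attached to $(G,\mu,b)$, indexed by the compact open subgroups $K\subset G(F)$. Let $\pi_K:M_K\to\Fc^a$ be the period maps \cite[Lectures 23--24]{SW}. A \emph{$G(F)$-equivariant vector bundle on the tower} is a family of vector bundles $\Vc_K$ on $M_K$, compatible under pullback along all Hecke maps $M_{K'}\to M_K$.

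\begin{corollary}\label{cor:tower}
Suppose that $r(G,\mu)\geq2$. Every $G(F)$-equivariant vector bundle on the tower has the form $(\pi_K^*\Gc)_K$ for a unique algebraic reflexive sheaf $\Gc$ on $\Fc$. If it carries in addition a commuting equivariant structure for $J_b(F)$, then $\Gc$ is a homogeneous vector bundle.
\end{corollary}

\begin{proof}
The map $\pi_K$ is \'etale and surjective, and $M_K\times_{\Fc^a}M_K$ is the disjoint union of the Hecke correspondences $M_{K\cap gKg^{-1}}$ for $g\in K\backslash G(F)/K$. So by \'etale descent, $G(F)$-equivariant vector bundles on the tower are the same as vector bundles on $\Fc^a$. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:applications}(3).
\end{proof}

\subsection{Examples}

\begin{example}
Let $G=\GL_{10}$ and $\mu=(1^{(4)},0^{(6)})$, a case worked out in \cite{CT}. Here $\Fc$ is a Grassmannian of dimension $24$, and several non-open Newton strata lie entirely in $\Fc^{wa}$. We have $r(G,\mu)=9$. So the three spaces $\Fc^a\subsetneq\Fc^{wa}\subsetneq\Fc$ have the same reflexive sheaves and the same Picard group $\Z$, and their closed analytic subsets of pure dimension at least $16$ are algebraic.
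\end{example}

\begin{example}\label{ex:zero}
Let $G$ be the unit group of the quaternion division algebra over $F$ and $\mu=(1,0)$. Then $r(G,\mu)=0$ and $\Fc^a=\PP^1\setminus\PP^1(F)$. This space has non-constant functions, so restriction is not fully faithful.
\end{example}

\begin{example}\label{ex:one}
Let $F'/F$ be unramified quadratic, $G=\mathrm{Res}_{F'/F}\GL_2$ and $\mu=((1,0),(1,0))$. Then $r(G,\mu)=1$ and $\Fc=\PP^1\times\PP^1$. We construct a vector bundle of rank two on $\Fc^a$ which extends to no coherent sheaf on $\Fc$.

A pair of lines fails to be weakly admissible exactly when it spans an $F'$-stable sub-isocrystal. These pairs form a compact set of $C$-points homeomorphic to $\PP^1(F')$. Choose distinct points $x_1,x_2,\dots$ in this set which converge to a further point $x_\infty$. Put $Y=\Fc\setminus\{x_\infty\}$ and $Y'=Y\setminus\{x_1,x_2,\dots\}$, so that $\Fc^a\subset Y'$. In suitable coordinates $Y=(\A^1\times\PP^1)\cup(\PP^1\times\A^1)$, and therefore $H^2(Y,\cO)=0$.

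Choose disjoint closed polydiscs $V_n\subset Y$ around the points $x_n$. The Mayer--Vietoris sequence for $Y=Y'\cup\coprod_nV_n$ shows that
\[
H^1(Y',\cO)\longrightarrow\prod_nH^1(V_n\setminus\{x_n\},\cO)
\]
is surjective, and each factor on the right is non-zero. So there is an extension
\[
0\longrightarrow\cO\longrightarrow\Vc\longrightarrow\cO\longrightarrow0
\]
on $Y'$ which splits on no $V_n\setminus\{x_n\}$.

Suppose that $\Vc|_{\Fc^a}$ extends to a coherent sheaf $\Gc$ on $\Fc$, which we may take to be reflexive. By Theorems \ref{thm:codim} and \ref{thm:extension}(1), we have $\Gc|_{Y'}\simeq\Vc$, and the sequence above extends to a complex $0\to\cO\to\Gc\to\cO\to0$ on $\Fc$. This complex is exact outside an algebraic subset of $\{x_1,x_2,\dots,x_\infty\}$, that is, outside finitely many points. For large $n$ it is then exact, and hence split, on the affinoid $V_n$. This is a contradiction.
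\end{example}

\begin{thebibliography}{Sch2}

\bibitem[AG]{AG} A. Andreotti, H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem[Ba]{Ba} W. Bartenwerfer, \emph{Ein nichtarchimedisches Analogon zum Kugelsatz f\"ur analytische Mengen}, J. Reine Angew. Math. 255 (1972), 44--59.

\bibitem[Bo]{Bo} S. Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

\bibitem[CS]{CS} A. Caraiani, P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017), 649--766.

\bibitem[CFS]{CFS} M. Chen, L. Fargues, X. Shen, \emph{On the structure of some $p$-adic period domains}, Camb. J. Math. 9 (2021), 213--267.

\bibitem[CT]{CT} M. Chen, J. Tong, \emph{Weakly admissible locus and Newton stratification in $p$-adic Hodge theory}, arXiv preprint, 2022.

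\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[FS]{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, Ast\'erisque 466 (2026).

\bibitem[FM]{FM} R. Friedman, J. Morgan, \emph{Holomorphic principal bundles over elliptic curves II: the parabolic construction}, J. Differential Geom. 56 (2000), 301--379.

\bibitem[GL]{GL} I. Gleason, J. Louren\c{c}o, \emph{On the connectedness of $p$-adic period domains}, arXiv preprint, 2022.

\bibitem[Ha]{Ha} U. Hartl, \emph{On a conjecture of Rapoport and Zink}, Invent. Math. 193 (2013), 627--696.

\bibitem[He]{He} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014), 367--404.

\bibitem[HR]{HR} X. He, M. Rapoport, \emph{Stratifications in the reduction of Shimura varieties}, Manuscripta Math. 152 (2017), 317--343.

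\bibitem[HS]{HS} S. Helmke, P. Slodowy, \emph{On unstable principal bundles over elliptic curves}, Publ. Res. Inst. Math. Sci. 37 (2001), 349--395.

\bibitem[HK]{HK} S. Howe, C. Klevdal, \emph{Admissible pairs and $p$-adic Hodge structures II: the bi-analytic Ax--Lindemann theorem}, arXiv preprint, 2023.

\bibitem[KL]{KL} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[Ki]{Ki} R. Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967), 191--214.

\bibitem[Lu]{Lu} W. L\"utkebohmert, \emph{On extension of rigid analytic objects}, M\"unster J. Math. 15 (2022).

\bibitem[Mi]{Mi} Y. Mieda, \emph{On Siegel domains in $p$-adic period spaces}, arXiv:2611.40359.

\bibitem[Or]{Or} S. Orlik, \emph{Equivariant vector bundles on Drinfeld's upper half space}, Invent. Math. 172 (2008), 585--656.

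\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton Univ. Press, 1996.

\bibitem[Sch1]{Sch1} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1.

\bibitem[Sch2]{Sch2} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton Univ. Press, 2020.

\bibitem[Shi]{Shi} B. Shiffman, \emph{On the removal of singularities of analytic sets}, Michigan Math. J. 15 (1968), 111--120.

\bibitem[Shr]{Shr} V. Shram, \emph{Cocompactness in $p$-adic period domains}, arXiv:2611.40733.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Techniques of extension of analytic objects}, Marcel Dekker, 1974.

\bibitem[Vi]{Vi} E. Viehmann, \emph{On Newton strata in the $B_{dR}^+$-Grassmannian}, Duke Math. J. 173 (2024), 177--225.

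\bibitem[Wo]{Wo} J. A. Wolf, \emph{The action of a real semisimple group on a complex flag manifold I: orbit structure and holomorphic arc components}, Bull. Amer. Math. Soc. 75 (1969), 1121--1237.

\end{thebibliography}

\end{document}
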